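\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\z}{\zeta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $L^4$ norms of Chu and Frank polynomials]{Short proofs for the $L^4$ norms of the Chu and Frank polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schmidt proved that $(\norm{f}_4^4-\norm{f}_2^4)/\norm{f}_2^3$ tends to $2/\pi$ along the Chu polynomials, which settled a problem of Littlewood, and to $4/\pi^2$ along the Frank polynomials. We give short proofs of both theorems that work with finite sums throughout. One summation by parts reduces the first theorem to a quadratic Gauss sum, and Pythagoras' theorem reduces the second to the telescoping sum $\sum 1/(u(u+1))$.
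\end{abstract}

\maketitle


\section{Introduction}

Given a polynomial $f\in\C[z]$ and a real number $r\ge 1$, put
\[
\norm{f}_r=\bigg(\frac{1}{2\pi}\int_0^{2\pi}\abs{f(e^{ix})}^r\,dx\bigg)^{1/r}.
\]
If $f$ has $d$ coefficients, all of modulus $1$, then $\norm{f}_2^2=d$, and $\norm{f}_4^4-\norm{f}_2^4$ is the variance of $\abs{f}^2$ on the unit circle. Littlewood~\cite{Littlewood1966},~\cite{Littlewood1968} asked how small this variance can be for large $d$. Two classical candidates are
\[
g_n(z)=\sum_{k=0}^{n-1}e^{\pi ik^2/n}\,z^k\quad\text{and}\quad h_n(z)=\sum_{j=0}^{n-1}\sum_{k=0}^{n-1}e^{2\pi ijk/n}\,z^{nj+k},
\]
whose coefficients are known to engineers as the \emph{Chu} and \emph{Frank sequences}.
\par
Newman~\cite{Newman1965} showed that the variance for $g_n$ is $O(n^{3/2})$. Littlewood~\cite{Littlewood1966} arrived at $1.15\dots$ for the leading constant, and noticed that this disagreed with the numerical data. Computations led Borwein and Choi~\cite{Borwein2000} to the value $2/\pi$, and an upper bound of Mercer~\cite{Mercer2013} excluded Littlewood's value. The matter was settled by Schmidt~\cite{Schmidt2013}.
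\begin{theorem}[Schmidt]
\label{thm:main1}
As $n\to\infty$,
\[
\frac{\norm{g_n}_4^4-\norm{g_n}_2^4}{\norm{g_n}_2^3}=\frac{2}{\pi}+O(n^{-1/2}).
\]
\end{theorem}
\par
In the same paper he found that $h_n$ has a smaller constant.
\begin{theorem}[Schmidt]
\label{thm:main2}
As $n\to\infty$,
\[
\frac{\norm{h_n}_4^4-\norm{h_n}_2^4}{\norm{h_n}_2^3}=\frac{4}{\pi^2}+O(n^{-1}).
\]
\end{theorem}
\par
Schmidt states these results as limits; the error terms above are those that his arguments give. Later papers such as~\cite{Mercer2016} and~\cite{Gunther2019} quote the constants from~\cite{Schmidt2013}, and we know of no other proofs. For Theorem~\ref{thm:main1}, Schmidt applies the second-order Euler--Maclaurin formula to an oscillating function, bounds its derivatives, and evaluates $\int_0^\infty y^{-3/2}\sin^2y\,dy$. For Theorem~\ref{thm:main2}, he expresses the norm as a double trigonometric sum, which takes two more applications of the Euler--Maclaurin formula and two more integrals.
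\par
The proofs below never compare a sum with an integral. They start from the known expressions for the autocorrelations of the coefficients, namely~\eqref{eqn:chu} (see Littlewood~\cite{Littlewood1966}) and~\eqref{eqn:frank} (see Turyn~\cite{Turyn1967} and Schmidt~\cite{Schmidt2013}). For $g_n$, the new step is a small change in the denominators, after which the sum of the squared autocorrelations can be summed by parts exactly. For $h_n$, we follow Schmidt in writing the autocorrelation at shift $nu+v$ as a difference and in using orthogonality of characters, but we sum over $v$ first, where he sums over $u$ first. This leaves a single sum whose main terms telescope.


\section{Proof of Theorem~\ref{thm:main1}}

From now on, $n\ge 3$ and $\theta=\pi/n$. The autocorrelations of a polynomial $f(z)=\sum_{m=0}^{d-1}a_mz^m$ are the numbers
\[
c_u=\sum_{m=u}^{d-1}a_m\overline{a_{m-u}}\quad\text{for $0\le u<d$}.
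\]
The Fourier coefficients of $\abs{f}^2$ at $u$ and $-u$ are $c_u$ and $\overline{c_u}$, so Parseval's identity gives
\begin{equation}
\norm{f}_4^4-\norm{f}_2^4=2\sum_{u=1}^{d-1}\abs{c_u}^2.   \label{eqn:parseval}
\end{equation}
For $f=g_n$ and $0<u<n$, the sum $c_u$ is geometric, with $n-u$ terms and ratio $e^{2iu\theta}$. Hence
\begin{equation}
\abs{c_u}^2=\frac{\sin^2(u(n-u)\theta)}{\sin^2(u\theta)}=\frac{\sin^2(u^2\theta)}{\sin^2(u\theta)}.   \label{eqn:chu}
\end{equation}
In particular $\abs{c_u}=\abs{c_{n-u}}\le u$, since $c_{n-u}$ has $u$ terms.
\begin{lemma}
\label{lem:parts}
We have
\begin{equation}
\sin\theta\,\sum_{u=1}^{n-1}\frac{\sin^2(u^2\theta)}{\sin^2(u\theta)-\sin^2(\theta/2)}=\sum_{k=0}^{2n-1}\sin\big(\lceil k^2/2\rceil\,\theta\big).   \label{eqn:identity}
\end{equation}
\end{lemma}
\begin{proof}
Put $s_u=\sin^2(u^2\theta)$ and $t_u=\cot((u+\frac12)\theta)$. Two applications of $\sin^2x-\sin^2y=\sin(x-y)\sin(x+y)$ give
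\begin{align*}
t_{u-1}-t_u&=\frac{\sin\theta}{\sin^2(u\theta)-\sin^2(\theta/2)},\\[1ex]
s_{u+1}-s_u&=\sin((2u+1)\theta)\,\sin((2u^2+2u+1)\theta).
\end{align*}
Since $s_0=s_n=0$, the left side of~\eqref{eqn:identity} is
\[
\sum_{u=1}^{n-1}s_u(t_{u-1}-t_u)=\sum_{u=0}^{n-1}t_u(s_{u+1}-s_u).
\]
The cotangent now disappears, because $\cot(x/2)\sin x=1+\cos x$:
\begin{align*}
t_u(s_{u+1}-s_u)&=\big(1+\cos((2u+1)\theta)\big)\sin((2u^2+2u+1)\theta)\\
&=\sin((2u^2+2u+1)\theta)+\tfrac12\sin(2u^2\theta)+\tfrac12\sin(2(u+1)^2\theta).
\end{align*}
Sum over $0\le u<n$. The first term supplies the summands with $k=2u+1$ in~\eqref{eqn:identity}. The other two terms have equal sums, as $\sin(2n^2\theta)=0$, and together they supply the summands with $k=2u$.
\end{proof}
\par
To deduce Theorem~\ref{thm:main1}, we use the imaginary part of Gauss's formula
\begin{equation}
G:=\sum_{k=0}^{2n-1}e^{\pi ik^2/(2n)}=(1+i)\sqrt{n}.   \label{eqn:gauss}
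\end{equation}
(The summand has period $2n$, so $2G$ is the usual quadratic Gauss sum modulo $4n$; see~\cite{Berndt1981}.) Removing the ceilings in~\eqref{eqn:identity} changes $n$ terms by at most $\theta/2$ each. The right side of~\eqref{eqn:identity} is therefore within $\pi/2$ of $\im G=\sqrt{n}$.
\par
On the left side, for $u\le n/2$, the $u$th summand exceeds $\abs{c_u}^2$ by
\[
\frac{\abs{c_u}^2\sin^2(\theta/2)}{\sin^2(u\theta)-\sin^2(\theta/2)}\le\frac{\pi^2u^2}{16u^2-\pi^2}<2,
\]
since $\abs{c_u}\le u$ and $\sin(\theta/2)\le\pi/(2n)$ and $\sin(u\theta)\ge 2u/n$. This excess is unchanged by $u\mapsto n-u$, so it lies in $[0,2)$ for every $u$. By~\eqref{eqn:parseval},
\[
\norm{g_n}_4^4-\norm{g_n}_2^4=2\,\frac{\sqrt{n}+O(1)}{\sin(\pi/n)}+O(n)=\frac{2}{\pi}\,n^{3/2}+O(n).
\]
Division by $\norm{g_n}_2^3=n^{3/2}$ proves Theorem~\ref{thm:main1}. \qed
\par
\medskip
Even the appeal to~\eqref{eqn:gauss} can be avoided, because Lemma~\ref{lem:parts} determines the sign of $\im G$. Following Schur~\cite{Schur1921}, view $G/\sqrt{n}$ as the trace of the Fourier matrix $F=(4n)^{-1/2}(e^{2\pi ijk/(4n)})_{0\le j,k<4n}$. Since $F^4=I$, this trace is a Gaussian integer. Also
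\[
\abs{G}^2=\sum_{l=0}^{2n-1}e^{\pi il^2/(2n)}\sum_{k=0}^{2n-1}e^{\pi ikl/n}=2n,
\]
so that $G=(\pm1\pm i)\sqrt{n}$. As in Estermann's work~\cite{Estermann1945}, a crude lower bound now suffices. The left side of~\eqref{eqn:identity} is nonnegative, so $\im G\ge-\pi/2>-\sqrt{n}$, and hence $\im G=\sqrt{n}$.


\section{Proof of Theorem~\ref{thm:main2}}

For $h_n$ there is an exact formula with a single sum and no oscillating terms.
\begin{lemma}
\label{lem:frank}
We have
\[
\norm{h_n}_4^4-n^4=\frac{2n}{\sin^2\theta}+\sum_{u=1}^{\lfloor n/2\rfloor-1}\frac{2n}{\sin^2((u+1)\theta)}\bigg(1+\frac{u\sin^2\theta}{\sin^2(u\theta)}\bigg)+\rho_n,
\]
where $\rho_n=0$ for even $n$ and $\rho_n=2n(n-1)\tan^2(\theta/2)$ for odd $n$.
\end{lemma}
\begin{proof}
Let $\z=e^{2\pi i/n}$ and $0\le u,v<n$. Subtracting $nu+v$ from an index $nj+k$ gives either $n(j-u)+l$ with $0\le l<n-v$, or $n(j-u-1)+l$ with $n-v\le l<n$. In both cases $k-l\equiv v\pmod n$. The autocorrelations of $h_n$ are therefore
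\begin{equation}
c_{nu+v}=\sum_{j=u}^{n-1}\z^{jv}\sum_{l=0}^{n-v-1}\z^{ul}+\sum_{j=u+1}^{n-1}\z^{jv}\sum_{l=n-v}^{n-1}\z^{(u+1)l}.   \label{eqn:frank}
\end{equation}
Call the first product $X_u(v)$, and put $X_n(v)=0$. The second product is $-X_{u+1}(v)$, because $\sum_{l=0}^{n-1}\z^{(u+1)l}=0$ for $u+1<n$. Note that $X_0(v)$ vanishes except for $X_0(0)=n^2=c_0$. For $0<u<n$, summing over $l$ gives
\[
(1-\z^u)X_u(v)=(1-\z^{-uv})\sum_{j=u}^{n-1}\z^{jv}=\sum_{j=1}^{u}\big(\z^{(n-j)v}-\z^{(j-1)v}\big).
\]
\par
We now regard functions of $v$ as vectors in $\C^n$. Let $C_u$ be the vector with entries $c_{nu+v}$, except that $c_0$ is replaced by $0$, and let $b_j$ be the vector with entries $\z^{(n-j)v}-\z^{(j-1)v}$. Put $B_u=b_1+\dots+b_u$ and $w_u=1/(1-\z^u)$, with $w_0=w_n=0$. We have shown that
\begin{equation}
C_u=w_uB_u-w_{u+1}B_{u+1}=(w_u-w_{u+1})B_u-w_{u+1}b_{u+1}.   \label{eqn:blocks}
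\end{equation}
By orthogonality of characters, the vectors $b_j$ with $1\le j\le n/2$ are orthogonal and have squared length $2n$. Pythagoras' theorem gives
\[
\norm{C_u}^2=2n\big(u\,\abs{w_u-w_{u+1}}^2+\abs{w_{u+1}}^2\big)\quad\text{for $0\le u<\lfloor n/2\rfloor$}.
\]
From $b_{n+1-j}=-b_j$ we get $B_{n-u}=B_u$, and clearly $w_{n-u}=\overline{w_u}$. Thus $-C_{n-1-u}$ is given by~\eqref{eqn:blocks} with $w_u$ and $w_{u+1}$ conjugated, and so has the same length as $C_u$. For odd $n$ there remains the middle index $u=(n-1)/2$, for which $b_{u+1}=0$ and $\norm{C_u}^2=2nu\,\abs{w_u-w_{u+1}}^2$.
\par
By~\eqref{eqn:parseval}, we have $\norm{h_n}_4^4-n^4=2\sum_{u=0}^{n-1}\norm{C_u}^2$. The lemma follows on substituting
\[
\abs{w_u}=\frac{1}{2\sin(u\theta)}\quad\text{and}\quad\abs{w_u-w_{u+1}}=\frac{\sin\theta}{2\sin(u\theta)\sin((u+1)\theta)}
\]
for $0<u<n-1$. At the middle index the last expression is $\tan(\theta/2)$, which accounts for $\rho_n$.
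\end{proof}
\par
To deduce Theorem~\ref{thm:main2}, replace each sine in Lemma~\ref{lem:frank} by its argument. For $0<x\le\pi/2$, both $(\sin x)/x$ and its reciprocal are $1+O(x^2)$. The first term is therefore $2n/\theta^2+O(n)$ and, uniformly in $u$, the $u$th summand is
\[
\frac{2n}{(u+1)^2\theta^2}\bigg(1+\frac1u\bigg)\big(1+O(u^2\theta^2)\big)=\frac{2n}{\theta^2}\bigg(\frac1u-\frac1{u+1}\bigg)+O(n).
\]
The main terms telescope and $\rho_n=O(1)$, so that
\[
\norm{h_n}_4^4-\norm{h_n}_2^4=\frac{2n}{\theta^2}\bigg(2-\frac{1}{\lfloor n/2\rfloor}\bigg)+O(n^2)=\frac{4}{\pi^2}\,n^3+O(n^2).
\]
Division by $\norm{h_n}_2^3=n^3$ proves Theorem~\ref{thm:main2}. \qed


\end{document}
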